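\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\OPT}{\mbox{\textsc{opt}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Covering selfish machines by merging the two smallest bags}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Epstein and van Stee proved that machine covering on a constant number $m$ of
related machines has a monotone polynomial time approximation scheme (PTAS)
whose running time is linear in the number $n$ of jobs. We give a short proof
of this theorem. The jobs are packed into at most $\lceil 2m^2/\eps\rceil$
bags by repeatedly merging the two smallest bags, and the bags are then
assigned optimally. The loss is bounded by one exchange argument, which
involves neither the speeds nor the optimal value.

Together with standard trimming, the same proof gives a monotone fully
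polynomial time approximation scheme (FPTAS) with running time
$O(n\log(m/\eps))+(m/\eps)^{O(m)}$.
\end{abstract}

\section{Introduction}

When the machines of a system belong to independent owners, a scheduler has to
ask the owners how fast their machines are. An owner who gains from a false
answer can be expected to give one. A useful scheduling algorithm must
therefore be efficient and nearly optimal, and must also leave no incentive to
lie.

\vspace{10pt}
{\bf Mechanism design} provides such incentives through payments. Archer and
Tardos~\cite{AT} showed that an assignment algorithm for related machines can
be equipped with truthful payments exactly when it is \emph{monotone}: a
machine that reports a higher speed, while the other reports stay fixed, never
receives less work. This leaves a purely algorithmic task.

\paragraph{Problem definition}
There are $n$ jobs with positive sizes and $m\geq2$ machines with positive
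reported speeds $s=(s_1,\dots,s_m)$. An \emph{assignment} $X$ places every job
on a machine. The \emph{work} $w_i(X)$ of machine $i$ is the total size of its
jobs, and its \emph{load} is $w_i(X)/s_i$. We want to maximize the \emph{cover}
\[
c_s(X)=\min_{1\leq i\leq m} \frac{w_i(X)}{s_i},
\]
whose largest possible value is denoted by $\OPT$. An approximation scheme
receives $\eps\in(0,1)$ and must reach a cover of at least $(1-\eps)\OPT$.
Running times count arithmetic operations and comparisons.

\paragraph{Previous results}
Without the requirement of monotonicity, a PTAS was given by
Woeginger~\cite{W97} for identical machines and by Azar and Epstein~\cite{AE}
for related machines. For constant $m$, Epstein and van Stee~\cite{ES} gave a
monotone PTAS that runs in linear time, and a monotone FPTAS whose running time
also depends on the logarithm of the total job size.

For $m$ that is part of the input, Dhangwatnotai et al.~\cite{DDDR} gave a
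randomized PTAS that is monotone in expectation, and Christodoulou, Kov\'acs
and van Stee~\cite{CKS} gave a deterministic monotone
$(2+\eps)$-approximation. Epstein, Levin and van Stee~\cite{ELS} then obtained
a deterministic monotone PTAS. That scheme rests on a much longer structural
analysis and does not run in linear time.

The proof closest to ours is the original one in~\cite{ES} (we refer to the
arXiv version). It sets the largest jobs aside and combines the others, either
greedily or by List Scheduling, depending on their total size. Its analysis
first bounds the number of large jobs and the total size of the small jobs,
where large and small are relative to $\OPT$. It then divides the machines into
fast and slow ones, with a different threshold for each of the two procedures,
and passes through an auxiliary optimum on the fast machines.

\paragraph{Our results}
We reprove the linear-time theorem of~\cite{ES} with one merging rule and one
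invariant. The main point is that rounding an assignment to whole bags costs
each machine no more than \emph{any} two bags are worth. Hence all machines can
be compensated in the same way, and there is no need to know which of them are
slow. The estimates in terms of $\OPT$, the speed thresholds, the auxiliary
optimum and the distinction between two merging procedures all disappear. The
reduced instance also becomes smaller, with $\lceil 2m^2/\eps\rceil$ jobs in
place of $\Theta(m^2/\eps^2)$. The complete proof is in Section~\ref{sec:ptas}.

In Section~\ref{sec:fptas} we deduce a monotone FPTAS for constant $m$ that is
strongly polynomial and linear in $n$. It thus has the guarantees of both
monotone schemes of~\cite{ES}.

Our proofs rely on no outside results, but several ideas are borrowed. The plan
of merging jobs without looking at the speeds and then enumerating is
from~\cite{ES}. So are the two moves in Lemma~\ref{lem:exchange}, refilling the
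machines greedily and taking the smallest items from a crowded machine.
Breaking ties by a fixed order goes back to~\cite{AT}. Optimizing over a
speed-independent family of schedules is used in~\cite{AAS,DDDR,ELS}, and the
last two of these papers also compare schedules machine by machine. The merging
step is that of Huffman~\cite{H}. The balance property in
Lemma~\ref{lem:balance} is known for the bags produced by the Longest
Processing Time rule, and is used in speed-robust makespan scheduling by Eberle
et al.~\cite{EHM} and Balkanski et al.~\cite{BOSW}.

\paragraph{Ordering}
Neither the jobs nor the machines are assumed to be sorted. Both have fixed
indices that do not depend on the reported speeds. All ties and all orders of
enumeration are decided by these indices.

\section{PTAS for constant $m$}
\label{sec:ptas}

The algorithm is given in Figure~\ref{fig:ptas}. A \emph{bag} is a set of jobs,
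and its size is the total size of these jobs. A \emph{bag assignment} is an
assignment that keeps every bag on one machine. Section~\ref{sec:monotone}
deals with monotonicity, Section~\ref{sec:bags} with the sizes of the bags, and
Section~\ref{sec:loss} with the loss caused by keeping the bags together.
In Section~\ref{sec:time} we combine these parts into the following theorem.

\begin{theorem}[Epstein and van Stee~\cite{ES}]
\label{th:ptas}
For every constant $m$, machine covering on $m$ related machines has a
deterministic monotone PTAS whose running time is linear in $n$.
\end{theorem}

\begin{figure}[ht]
\begin{center}
\fbox{\begin{minipage}{0.95\textwidth}
Input: $n$ jobs in any order, speeds $s_1,\dots,s_m$, and $\eps\in(0,1)$.
Let $k=\lceil 2m^2/\eps\rceil$.
\begin{enumerate}
\item Read the jobs one at a time and put each into a new bag. Whenever there
are $k+1$ bags, merge the two smallest.
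\item List all bag assignments in a fixed order, and output the first one of
maximum cover.
\end{enumerate}
\end{minipage}}
\end{center}
\caption{\label{fig:ptas}A monotone PTAS}
\end{figure}

\subsection{Choosing an assignment monotonically}
\label{sec:monotone}

\begin{lemma}
\label{lem:monotone}
Fix a finite nonempty list of assignments that does not depend on the speeds.
The rule that outputs the first assignment of maximum cover in this list is
monotone.
\end{lemma}

\begin{proof}
Let $s'$ arise from $s$ by increasing $s_i$, and let $X$ and $X'$ be the
outputs for $s$ and $s'$. Suppose that $w_i(X')<w_i(X)$. Then
$c_{s'}(X)\leq c_{s'}(X')\leq w_i(X')/s'_i<w_i(X)/s'_i$. So machine $i$ is not
a least loaded machine of $X$ under $s'$, and slowing it down to $s_i$ does not
change the cover of $X$. Hence
\[
c_s(X)=c_{s'}(X)\leq c_{s'}(X')\leq c_s(X')\leq c_s(X).
\]
Equality holds throughout, so both $X$ and $X'$ have maximum cover under both
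speed vectors. Each of them must then precede the other in the list, a
contradiction.
\end{proof}

\subsection{Sizes of the bags}
\label{sec:bags}

Call a bag \emph{merged} if it contains more than one job.

\begin{lemma}
\label{lem:balance}
After Step 1, every merged bag has size at most $2T$, where $T$ is the size of
the smallest bag.
\end{lemma}

\begin{proof}
We show that this holds each time a job has been processed. For the first $k$
jobs there are no merged bags. Consider a later job. Let $T$ be the smallest
bag size before it arrives, and let $x\leq y$ be the sizes of the two bags that
are now merged. At least one of these two was present before, so $y\geq T$.
After the merge, every bag has size at least $y$. The new merged bag has size
$x+y\leq 2y$, and the older merged bags have size at most $2T\leq 2y$.
\end{proof}

\subsection{The loss caused by merging}
\label{sec:loss}

\begin{lemma}
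\label{lem:exchange}
For every assignment $X$ there is a bag assignment $Y$ such that
$w_i(Y)\geq(1-\eps)w_i(X)$ for all $i$.
\end{lemma}

\begin{proof}
If $n\leq k$, take $Y=X$. Otherwise there are exactly $k$ bags. Let $T$ be the
smallest bag size.

Put each bag that consists of a single job on the machine where $X$ puts this
job. Then, as long as some machine $i$ has work less than $w_i(X)-2T$, give it
an unplaced bag. These bags have size at most $2T$ by Lemma~\ref{lem:balance},
so no machine ever exceeds its work in $X$. In particular, whenever a bag is
needed, the total size placed is less than $\sum_i w_i(X)$, and so an unplaced
bag exists. When the process stops, put the remaining bags anywhere. Each
machine $i$ now has work $v_i\geq w_i(X)-2T$.

Some machine holds at least $k/m\geq 2m/\eps$ bags. Its $2m$ smallest bags make
up at most an $\eps$ fraction of its work. Remove them and give two to each of
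the $m$ machines, including the one they came from. Every bag has size at least
$T$, so the resulting bag assignment $Y$ satisfies, for all $i$,
\[
w_i(Y)\geq(1-\eps)v_i+2T\geq(1-\eps)(v_i+2T)\geq(1-\eps)w_i(X).\qedhere
\]
\end{proof}

\subsection{Correctness and running time}
\label{sec:time}

\begin{proof}[Proof of Theorem~\ref{th:ptas}]
Step 1 does not read the speeds, so the algorithm is monotone by
Lemma~\ref{lem:monotone}. Applying Lemma~\ref{lem:exchange} to an optimal
assignment shows that its cover is at least $(1-\eps)\OPT$.

Store each bag as a linked list together with its size, and keep the bags in a
heap. Then Step 1 takes time $O(n\log k)$. Step 2 evaluates at most $m^k$ bag
assignments in time $O(k)$ each, and writing the output takes time $O(n)$. The
total is $O(n\log k+km^k)$, and $k$ depends only on $m$ and $\eps$.
\end{proof}

\section{FPTAS for constant $m$}
\label{sec:fptas}

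Lemma~\ref{lem:monotone} allows us to shorten the list in Step 2 in any way
that ignores the speeds. Section~\ref{sec:trim} does so by the classical method
of trimming the states of a dynamic program~\cite{HS,W00}, and
Section~\ref{sec:ftime} completes the proof of the next theorem. For other
scheduling problems, grouping the jobs first in order to speed up an
approximation scheme appears in~\cite{FJM}.

\begin{theorem}
\label{th:fptas}
There is a deterministic monotone algorithm that finds a cover of at least
$(1-\eps)\OPT$ in time $O(n\log(m/\eps))+(m/\eps)^{O(m)}$. For constant $m$ it
is a strongly polynomial FPTAS.
\end{theorem}

\subsection{Shortening the list}
\label{sec:trim}

The algorithm is given in Figure~\ref{fig:fptas}. Its list $R_t$ consists of
assignments of the first $t$ bags.

\begin{figure}[ht]
\begin{center}
\fbox{\begin{minipage}{0.95\textwidth}
Input and $k$: as in Figure~\ref{fig:ptas}. Let $\delta=\eps/k$.
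\begin{enumerate}
\item Form the bags as in Figure~\ref{fig:ptas} and number them $1,\dots,r$,
where $r\leq k$. Let $R_0$ contain only the empty assignment.
\item For $t=1,\dots,r$, extend each member of $R_{t-1}$ by bag $t$ in all $m$
ways. Start with an empty list $R_t$ and go through these candidates in a fixed
order. Append a candidate $Z$ to $R_t$ unless $R_t$ already contains some $Z'$
with $w_i(Z')\geq(1-\delta)w_i(Z)$ for all $i$.
\item Output the first assignment of maximum cover in $R_r$.
\end{enumerate}
\end{minipage}}
\end{center}
\caption{\label{fig:fptas}A monotone FPTAS}
\end{figure}

\begin{lemma}
\label{lem:trim}
For every assignment $Y$ of the first $t$ bags there is some $Z\in R_t$ such
that $w_i(Z)\geq(1-\delta)^t w_i(Y)$ for all $i$.
\end{lemma}

\begin{proof}
This is clear for $t=0$. For $t\geq1$, take the member of $R_{t-1}$ that the
induction hypothesis provides for the first $t-1$ bags of $Y$, and add bag $t$
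on the machine where $Y$ puts it. This candidate has work at least
$(1-\delta)^{t-1}w_i(Y)$ on every machine $i$. Either it is appended to $R_t$,
or a member of $R_t$ has at least $1-\delta$ times its work on every machine.
\end{proof}

\begin{lemma}
\label{lem:count}
Every list $R_t$ has at most $N^m$ members, where $N=1+k\,(2+(\ln k)/\delta)$.
\end{lemma}

\begin{proof}
Let the class of a number $w>0$ be $\lfloor(\ln w)/\delta\rfloor$, and give $0$
a class of its own. Two numbers $w,w'$ of the same class satisfy
$w'\geq e^{-\delta}w\geq(1-\delta)w$. So no two members of $R_t$ have works of
the same class on every machine, since the later one would have been rejected.

A positive work lies in $[q,kq]$, where $q$ is the size of the largest bag on
that machine. There are at most $k$ values of $q$, and each such interval meets
at most $2+(\ln k)/\delta$ classes. Hence at most $N$ classes occur on each
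machine.
\end{proof}

\subsection{Correctness and running time}
\label{sec:ftime}

\begin{proof}[Proof of Theorem~\ref{th:fptas}]
The list $R_r$ does not depend on the speeds, so the algorithm is monotone by
Lemma~\ref{lem:monotone}. By Lemmas~\ref{lem:exchange} and~\ref{lem:trim}, its
cover is at least
\[
(1-\eps)(1-\delta)^k\,\OPT\geq(1-\eps)^2\,\OPT\geq(1-2\eps)\OPT.
\]
Running it with $\eps/2$ in place of $\eps$ gives the stated guarantee.

Step 1 and writing the output take time $O(n\log k)$. By
Lemma~\ref{lem:count}, each of the at most $k$ rounds of Step 2 compares at
most $mN^m$ candidates with at most $N^m$ members of the list, in time $O(m)$
per pair. Since $k$ and $N$ are polynomially bounded in $m/\eps$, building and
searching the lists takes time $O(km^2N^{2m})=(m/\eps)^{O(m)}$. This bound does
not depend on the sizes or the speeds. Moreover, every quantity that is
compared is a sum of job sizes, possibly multiplied by $1-\delta$ or divided by
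one speed, so for rational input all numbers have polynomial length.
\end{proof}

\end{document}
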